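# The recurrence problem for linear birth and death processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a population of $d$ types in which all birth and death rates are linear functions of the state. This includes Pólya urns from which balls may be removed. Kesten and Hutton decided between recurrence and transience for most such processes when $d=2$. We show that in high dimension no effective classification is possible. There is a fixed $d$ for which recurrence is undecidable, and in fact $\Pi^0_2$-complete. In the same dimension, every $G_\delta$ subset of $[0,1]$ is the recurrent phase of a family in which a single entry of the mean matrix varies. For instance, an urn can be recurrent exactly when that entry is irrational. For $d=2$ and strictly positive coefficients, we give an explicit necessary and sufficient condition for transience. It covers all critical cases, including those of trace zero.

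*MSC2020 subject classifications.* Primary 60J27; secondary 60J10, 60J80, 03D35.

*Key words and phrases.* Urn model, linear birth and death process, recurrence classification, undecidability, fluid limit, Lamperti's problem.

## 1. Introduction

Much of the theory of urn models rests on one principle: the long-term behavior of an urn can be read from the spectrum of its mean replacement matrix. Athreya and Karlin [1] established this by embedding the urn in a multitype branching process, and Janson [10] developed it in great detail. The principle extends to many urns that lose balls, provided they are *tenable*, that is, never asked to discard a ball that is not there.

Without tenability a color can run out, and a rule is needed for what happens next. The simplest is to ignore any instruction to discard a missing ball. In continuous time this gives a *linear birth and death process* on $\mathbb Z_+^d$. The first question about such a process is whether it can escape to infinity.

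Kesten [12] answered this question for most processes with two types, and Hutton [9] added further cases. Their work left a gap for mean matrices of trace zero; see [5, Section 2.5]. Crane, Georgiou, Volkov, Wade and Waters [5] took up the problem for the generator of a rotation, in a version on $\mathbb Z^2$. Their simple harmonic urn is transient, but becomes recurrent if it loses one ball per quarter turn. With more types, results have relied on special structure, such as the purely competitive interaction of Popov, Shcherbakov and Volkov [18].

In this paper we ask how far the Kesten–Hutton classification can be carried. With two types and positive coefficients, we complete it. With a large but fixed number of types, we prove that it cannot be carried out, and that the boundary between recurrence and transience is as irregular as general principles allow.

## 2. Formulation of the model and main results

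### 2.1. The process and its urn

Let $\mathbf e_1,\dots,\mathbf e_d$ be the unit vectors, and let $|\cdot|$ be the maximum norm. Given $\alpha_i^\pm\ge0$ and $\beta^\pm_{ij}>0$, put
$$q_i^\pm(x)=\alpha_i^\pm+\sum_j\beta^\pm_{ij}x_j .$$
The linear birth and death process $X$ on $\mathbb Z_+^d$ jumps from $x$ to $x+\mathbf e_i$ at rate $q_i^+(x)$, and to $x-\mathbf e_i$ at rate $q_i^-(x)\mathbf 1\{x_i>0\}$. We write
$$B=\beta^+-\beta^-,\qquad S=\beta^++\beta^-,\qquad \alpha=\alpha^+-\alpha^-,$$
and call $B$ the *mean matrix*. Strict positivity of the $\beta_{ij}^\pm$ is assumed throughout. It places no restriction on $B$.

The process does not explode, by comparison with a linear birth process. The rates at the origin do not affect whether the origin is reached, so we redefine $q_i^+(0)=1$. Then $X$ is irreducible. Either it is *recurrent*, and hits $0$ almost surely (a.s.), or it is *transient*, and $|X(t)|\to\infty$ a.s.

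Suppose that $\alpha^\pm=0$ and that $S$ has equal column sums. The latter can be arranged without changing $B$, by increasing $\beta^+_{jj}$ and $\beta^-_{jj}$ equally. Then $X$ is a time change of the following urn. Draw a ball and replace it. If it has color $j$, add a ball of color $i$ with probability proportional to $\beta^+_{ij}$, or discard a ball of color $i$, if there is one, with probability proportional to $\beta^-_{ij}$. Recurrence means that the urn a.s. becomes empty.

### 2.2. Many types

A set $\mathcal R\subseteq[0,1]$ is a $G_\delta$ set if $\mathcal R=[0,1]\cap\bigcap_{j\ge0}O_j$, where each $O_j$ is the union of a list of open intervals with rational endpoints. It is *effective* if one algorithm enumerates all the lists.

**Theorem 2.1.** *There is an integer $d_0$ such that, for each $d\ge d_0$, there is a $d\times d$ matrix $B(\theta,\vartheta)$ with the following properties.*

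*(i) One entry equals $\theta$, one equals $\vartheta$, and the others are fixed rational numbers.*

*(ii) For every $G_\delta$ set $\mathcal R\subseteq[0,1]$ there exists $\vartheta\in[0,1]$ such that, for all $\theta\in[0,1]$ and every process $X$ with mean matrix $B(\theta,\vartheta)$,*
$$X\text{ is recurrent}\iff\theta\in\mathcal R .$$

*(iii) If $\mathcal R$ is effective, then $\vartheta$ can be taken rational.*

Thus there is an urn, with all but one entry of its mean matrix fixed and rational, that empties a.s. exactly when the remaining entry is irrational. Another does so exactly when that entry is a Liouville number.

No larger class of sets can occur. If the coefficients depend continuously on $\theta$, so does the probability $\pi_n$ that the jump chain returns to $0$ within $n$ steps, and
$$X\text{ is recurrent}\iff\forall k\ \exists n:\ \pi_n>1-1/k. \tag{2.1}$$
This is a $G_\delta$ condition on $\theta$.

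Recall that a property is $\Pi_2^0$ if it has the form $\forall k\,\exists n$ followed by a decidable condition. It is *$\Pi^0_2$-complete* if, in addition, every such property reduces to it by a computable map.

**Theorem 2.2.** *Fix $d\ge d_0$ and take $\alpha^\pm=0$. Recurrence is a $\Pi_2^0$-complete property of the pair of positive integer matrices $\beta^\pm$. In particular, it is undecidable. The same is true within the class of urns.*

A $\Pi^0_2$-complete set is not computably enumerable, and neither is its complement. Hence any sound system of mechanically checkable certificates misses some recurrent urns, and also some transient ones.

### 2.3. Two types

Let $d=2$. Call a nonzero $v\in\mathbb R_+^2$ a *ray with exponent $\lambda$* if either $Bv=\lambda v$, or $v=\mathbf e_i$ with $B_{ii}=\lambda$ and $B_{ji}<0$ for $j\ne i$.

**Theorem 2.3.** *Let $d=2$.*

*(i) If $B\neq0$, then $X$ is transient if and only if at least one of the following holds.*

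*(a) Some ray has a positive exponent.*

*(b) We have $\operatorname{tr}B<0$ and $Bv=0$ for some $v\in(0,\infty)^2$, and the vector $u$ with $u^{\mathsf T}B=0$ and $u\cdot v=1$ satisfies*
$$2u\cdot\alpha>\sum_iu_i^2(Sv)_i .$$

*(c) For some $i\ne j$ we have $B_{ii}=0$, $B_{ji}\le0$ and*
$$2\alpha_i+2B_{ij}\,\beta^+_{ji}/|B_{ji}|>S_{ii}.$$
*If $B_{ji}=0$, the second term is read as $+\infty$, $0$ or $-\infty$, according to the sign of $B_{ij}$.*

*(ii) If $B=0$, put $s_i=S_{i1}t+S_{i2}(1-t)$ for $t\in[0,1]$, and*
$$A_2=s_1(1-t)^2+s_2t^2,\qquad A_1=2(\alpha_1-s_1)(1-t)-2(\alpha_2-s_2)t,$$
$$A_0=2\alpha_1+2\alpha_2-s_1-s_2,\qquad \Psi(t)=\exp\int_0^tA_1/A_2 .$$
*Then $X$ is transient if and only if $1+\Psi(1)+\int_0^1\Psi A_0/A_2>0$.*

Here are two examples of trace zero. If $B\ne0$ is nilpotent with a strictly positive null vector, then $X$ is recurrent, however large the immigration rates $\alpha_i^+$ are. If $B$ is the harmonic matrix, with $B_{21}=-B_{12}=1$ and zero diagonal, then $X$ is transient exactly when $\alpha_2+\beta^+_{12}>\beta^+_{22}$.

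### 2.4. Outline of the paper and related literature

Section 3 collects facts about the fluid limit. In Section 4 we encode $\mathcal R$ in a register machine, and the machine in a piecewise linear map. Section 5 constructs $B(\theta,\vartheta)$. A harmonic oscillator of growing amplitude acts as a clock. It periodically empties groups of much less numerous types, and so forces them to iterate the map. A further group of types destroys the population if the computation fails. Section 6 contains the estimates, and Section 7 proves Theorems 2.1 and 2.2. Section 8 proves Theorem 2.3 and depends only on Section 3.

Gamarnik [6] proved that stability is undecidable for constrained homogeneous random walks. There the dimension is part of the input, and the transition law may be chosen separately on each face of the orthant. See also [7] for the Skorokhod problem.

The closest work is that of Baeumer and Kresin [2], who reduce the halting problem to stationarity of Hawkes processes with inhibition. Their construction also uses an oscillating clock, exponential growth to overcome noise, and coordinates that penalize invalid states. Their dimension grows with the program, and their stable instances have stable fluid limits. Fluid stability is a computably enumerable property, so it cannot yield Theorem 2.2. Our recurrent instances have exponentially growing fluid paths, and it is the noise that makes them recurrent. That step is in the spirit of Pemantle's nonconvergence theorem [17].

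Simulation by piecewise linear networks goes back to [19], and clocked simulation in continuous time appears in [4]. Restarting a counter machine with an increasing budget is an idea from [3]. Korda [13] combines a clock with restarts to show that Lyapunov stability of polynomial vector fields is undecidable.

The noncritical cases of Theorem 2.3 overlap with [9, 12], and we claim no novelty for them. Conditions (b) and (c) are criteria of Lamperti type [14, 15]; compare [11] for near-critical growth models and [8] for walks on strips. The contribution of Theorem 2.3 is that the list is complete.

We do not estimate $d_0$, and we do not distinguish null from positive recurrence.

## 3. The fluid limit

Below, $c$ and $C$ denote positive constants that may change from line to line.

Let deaths of type $i$ be attempted at rate $q_i^-(X)$ even when $X_i=0$, and let $L_i$ count the failed attempts. Then
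$$X(t)=X(0)+\int_0^t\big(BX+O(1)\big)\,dt'+M(t)+L(t), \tag{3.1}$$
where $M_i$ is a martingale with jumps $\pm1$ and $d\langle M_i\rangle=(q_i^++q_i^-)(X)\,dt$. We call the integrand the *drift*.

The *reflection* of a right-continuous path $f$ with $f(0)\ge0$ is the unique $y=f+L\ge0$ such that $L$ is nondecreasing, starts from $0$, and increases only when $y=0$. For $t'\le t$,
$$y(t)=\max\Big\{y(t')+f(t)-f(t'),\ \sup_{t'\le t''\le t}\big(f(t)-f(t'')\big)\Big\}. \tag{3.2}$$
The map $f\mapsto y$ is 2-Lipschitz in the uniform norm. Each $X_i$ is the reflection of $X_i-L_i$. Likewise, for real $a$, the path $e^{-at}X_i$ is the reflection of $e^{-at}X_i-\int_0^te^{-at'}dL_i$.

For a locally square-integrable martingale $N$ we have
$$N(t)=O\big(1+\langle N\rangle_t^{0.55}\big)\quad\text{a.s.} \tag{3.3}$$
Indeed, $\int(1+\langle N\rangle)^{-0.55}dN$ is bounded in $L^2$, and Kronecker's lemma applies.

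The *fluid path* $\varphi_t(x)$ is the coordinatewise reflection of $x+\int_0^tB\varphi_{t'}(x)\,dt'$. By Picard iteration it exists and is unique. It is a semiflow, Lipschitz and positively homogeneous in $x$. For almost every $t$, its $i$th coordinate has derivative $(B\varphi_t)_i$ if it is positive, and derivative $0$ otherwise. Hence $\varphi_t\cdot\dot\varphi_t=\varphi_t\cdot B\varphi_t$, and so $|\varphi_t(x)|\ge ce^{-Ct}|x|$. The inequalities of Gronwall and Doob give
$$\mathbb E_x\sup_{t\le T}|X(t)-\varphi_t(x)|^2\le C_T(1+|x|). \tag{3.4}$$

Neighborhoods and interiors are taken relative to $\mathbb R_+^d$. Call $x\ne0$ *returning* if $\mathbb P_y(X\text{ hits }0)$ is bounded away from zero over the lattice points $y$ in some conic neighborhood of $x$. The returning points form an open cone. By compactness, the bound is uniform on any closed cone whose nonzero points are returning.

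**Lemma 3.1.**

*(i) If $\varphi_t(x)$ is returning for some $t$, then so is $x$.*

*(ii) Let $U\neq\{0\}$ be a closed cone, and suppose that $\varphi_T$ maps $U\setminus\{0\}$ into the interior of $U$. If $|\varphi_T(x)|\le|x|/4$ on $U$, then all nonzero points of $U$ are returning. If $|\varphi_T(x)|\ge4|x|$ on $U$, then $X$ is transient.*

*(iii) If every $x\neq0$ is returning or satisfies $\varphi_t(x)\to0$, then $X$ is recurrent.*

*(iv) If $X$ is transient, then a.s. it eventually avoids any given closed cone whose nonzero points are returning.*

*Proof.* Part (i) follows from (3.4), continuity and irreducibility.

For (ii), start from $x\in U$. By (3.4), with probability at least $1-C/|x|$ the process avoids $0$ up to time $T$ and ends in $U$, with its norm at least halved in the first case and at least doubled in the second. Iterate while the norm exceeds $R$. The conditional failure probabilities sum to at most $2C/R$, which is below $1/2$ for large $R$. With (i), this proves (ii).

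For (iii), cover the compact set of nonreturning directions by the interiors of finitely many closed cones, on each of which some $\varphi_T$ divides the norm by at least 4. By the same iteration, with probability at least $1/2$ the process leaves these cones or enters $\{|x|\le R\}$. The closure of their complement has only returning nonzero points. So the probability of hitting $0$ is bounded below on $\mathbb Z_+^d$.

Finally, for a transient process, Lévy's zero–one law gives $\mathbb P_{X(t)}(X\text{ hits }0)\to0$ a.s. This completes (iii) and proves (iv). ∎

## 4. Machines and piecewise linear maps

### 4.1. A machine that tests membership of $\mathcal R$

A *machine* has labels $1,\dots,Q$ and registers $x_1,\dots,x_m\in\mathbb R_+$. Each label $q$ carries one instruction, of one of two kinds.

- An *update* replaces some $x_i$ by $(x_i+\xi_q)^+$, where $\xi_q\in\{1,-1,\frac12,\theta,\vartheta\}$, and goes to a label $q'$.
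- A *test* of some $x_i$ goes to $q'$ if $x_i>\frac12$, and to $q''$ otherwise.

A *run* is the infinite sequence of configurations $(q,x)$ produced from an arbitrary initial one. It is *$\epsilon$-safe* if every value it tests is at distance at least $\epsilon$ from $\frac12$.

**Proposition 4.1.** *There is one machine with the following property. For each $G_\delta$ set $\mathcal R\subseteq[0,1]$ there exists $\vartheta\in[0,1]$, rational if $\mathcal R$ is effective, such that for $\theta\in[0,1]$,*
$$\theta\notin\mathcal R\ \Longrightarrow\ \text{some run is }\tfrac12\text{-safe},\qquad \text{some run is }\tfrac18\text{-safe}\ \Longrightarrow\ \theta\notin\mathcal R .$$

*Proof.* Let $\mathcal T$ be the set of integer triples $(j,n,k)$, with $n\ge1$ and $j,k\ge0$, for which $[(k-\frac12)/n,(k+\frac12)/n]$ lies in one of the intervals listed for $O_j$. If $\theta\notin O_j$, then $|n\theta-k|>\frac12$ for all $(j,n,k)\in\mathcal T$. If $\theta\in O_j$, then $|n\theta-k|<\frac18$ for some $(j,n,k)\in\mathcal T$, because $n\theta$ is less than $\frac18$ from an integer for arbitrarily large $n$.

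All registers except one, $x_*$, will be *counters*, changed only by $\pm1$. A counter holding a real number $x$ behaves exactly like one holding the integer $\lceil x-\frac12\rceil$, which we call its content.

Let $\xi\in\{\theta,\vartheta\}$. To *probe* $(\xi,n,k)$, start with $x_*=0$, add $\frac12$, add $\xi$ a total of $n$ times, and subtract $1$ a total of $k$ times. Test $x_*$, and then clear it by $n+1$ further subtractions. The tested value is $(\frac12+n\xi-k)^+$. If $|n\xi-k|\ge\frac12$, the test is $\frac12$-safe and reveals the sign of $n\xi-k$. If $|n\xi-k|<\frac18$, the test is not $\frac18$-safe.

Take $\vartheta=3\sum_{i\ge1}\epsilon_i4^{-i}$ with bits $\epsilon_i$. For $n=4^i$ and $k=2+3\sum_{l<i}\epsilon_l4^{i-l}$, the number $n\vartheta-k$ lies in $[1,2]$ if $\epsilon_i=1$, and in $[-2,-1]$ otherwise. So the bits can be read one after another by $\frac12$-safe probes.

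Programs with counters can simulate Turing machines [16]. Hence there is a fixed nonterminating program $\mathsf P$ that acts as follows on input $j$. It counts the initial ones in $(\epsilon_i)$ and simulates the Turing machine with that index, using the bits after the first zero as an oracle. Whenever that machine prints a triple $(j,n,k)$ with the given $j$, it probes $(\theta,n,k)$.

Choose the bits so that the printed triples are exactly those of $\mathcal T$. This is possible by writing $\mathcal T$ into the oracle. If $\mathcal R$ is effective, no oracle is needed, so all but finitely many bits can be zero.

To deal with arbitrary initial configurations, add counters $J,J',T,T'$ and repeat the following cycle.

1. Empty the counters of $\mathsf P$.
2. Move the content of $J'$ into $J$. Then move the content of $J$ into $J'$, copying it into the input counter of $\mathsf P$.
3. Move the content of $T'$ into $T$, subtracting $2$ from $x_*$ for each unit moved. Add $1$ to $T$.
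4. Run $\mathsf P$ from its first instruction. Before each instruction, go to step 1 if $T$ is empty, and otherwise move one unit from $T$ to $T'$.

Each step terminates from any configuration. Once step 1 has been reached, the combined content $j$ of $J$ and $J'$ is the same in every cycle. The number $n$ of instructions executed in step 4 grows by one per cycle.

Step 4 raises $x_*$ by at most $n$, and the next step 3 lowers it by $2n$, stopping at zero. So step 4 eventually always starts with $x_*=0$. Every run therefore executes arbitrarily long correct initial segments of $\mathsf P$ on a fixed input $j$. If the run is $\frac18$-safe, then $\theta\notin O_j$.

Conversely, if $\theta\notin O_j$, start at step 1 with $J=j$ and all other registers zero. The counters hold integers, and step 4 always starts with $x_*=0$. This run is $\frac12$-safe. ∎

### 4.2. The map $F$

We represent a configuration by a vector $v=(u,a,\ell,x)\in\mathbb R_+^{m+3}$. Here $u$ is a unit of measurement, $\ell/u$ is the label, $x/u$ holds the registers, and $a$ records whether the run has been safe. Put
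$$\chi_q=u\wedge(2u-4|\ell-qu|)^+,\qquad \chi'_q=u\wedge(2u-8|\ell-qu|)^+ .$$
If $q$ tests $x_i$, put $D_q=8x_i-4u$. Define $F(v)$ by $F_u=u$ and
$$\begin{aligned}
F_\ell&=\sum_{\text{updates}}q'\chi_q+\sum_{\text{tests}}\Big[q'\big(\chi_q\wedge D_q^+\big)+q''\big(\chi_q\wedge(-D_q)^+\big)\Big],\\
F_{x_i}&=\Big(x_i+\sum_{\text{updates of }x_i}\pm\big(\chi_q\wedge|\xi_q|u\big)\Big)^+,\\
F_a&=a\wedge\Big(\sum_{\text{updates}}\chi'_q+\sum_{\text{tests}}\chi_q'\wedge(|D_q|-2u)^+\Big).
\end{aligned}$$
The minus sign is taken when $\xi_q=-1$. At most one $\chi_q$ is nonzero, and $\chi'_q\le\chi_q$. The following properties are then immediate.

- **(F1)** We have $F_a\le a\wedge u$, $F_\ell\le Qu$ and $F_{x_i}\le x_i+u$.
- **(F2)** If $F_a>0$, then $|\ell-qu|<u/4$ for some $q$, and $|x_i-u/2|>u/4$ if $q$ tests $x_i$. Moreover, $(F_\ell,F_x)/u$ is the successor of the configuration $(q,x/u)$.
- **(F3)** If $|\ell-qu|\le u/8$, and $|x_i-u/2|\ge3u/8$ in case $q$ tests $x_i$, then $F_a=a\wedge u$.

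Minima and absolute values can be expressed through positive parts, and a signed quantity $f$ can be stored as the pair $f^+,(-f)^+$. So there are matrices $W_1,\dots,W_N$ such that
$$v^0=v,\qquad v^j=(W_jv^{j-1})^+,\qquad v^N=F(v). \tag{4.1}$$
Their entries are fixed rationals, except for two entries $\theta$ and $\vartheta$ of $W_1$, which produce $\theta u$ and $\vartheta u$. By appending layers we arrange that $N\ge5$ and that the last three matrices are identities.

Let $\rho=e^{-\pi/10}$. A *$\delta$-orbit* is a finite or infinite sequence $v_n=(u_n,a_n,\ell_n,x_n)$ in $\mathbb R_+^{m+3}$ with $|v_{n+1}-F(v_n)|\le\delta\rho^n$.

**Lemma 4.2.**

*(i) If some run is $\frac12$-safe, then there exist $v^\circ$ and $\delta>0$ such that every $\delta$-orbit with $|v_0-v^\circ|\le\delta$ has $F_a(v_n)\ge\frac12$ for all $n$.*

*(ii) If, for some $\delta$, an infinite $\delta$-orbit has $F_a(v_n)/\rho^n\to\infty$, then some run is $\frac18$-safe.*

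*Proof.* Let $u_*$ be the limit, or last value, of $u_n$. Then $|u_n-u_*|\le C\delta\rho^n$. Let $(q_n,\bar x_n)$ be a run. Suppose that (F2) applies to $v_n$ with label $q_n$, and that any test has the same outcome as in the run. Since updates are 1-Lipschitz,
$$|\ell_{n+1}-q_{n+1}u_{n+1}|\le C\delta\rho^n,\qquad |x_{n+1}-u_*\bar x_{n+1}|\le|x_n-u_*\bar x_n|+C\delta\rho^n. \tag{4.2}$$

For (i), take the safe run and $v^\circ=(1,1,q_0,\bar x_0)$. If $\delta$ is small, then (4.2) shows inductively that (F3), and hence (F2), applies at every step with the correct label and outcome. In this induction $a_n\wedge u_n$ falls by at most $\delta\rho^n$ at step $n$, so it stays above $\frac12$.

For (ii), the bound $u_n\ge F_a(v_n)$ forces $u_*>0$. By homogeneity we may take $u_*=1$. Property (F2) applies for all large $n$. Start a run at a large time $n_0$, with the label given by (F2) and $\bar x_{n_0}=x_{n_0}$. By (4.2) and induction, this run has the same labels as the orbit, and $|x_n-\bar x_n|\le C\delta\rho^{n_0}$. The margin $u_n/4$ in (F2) makes it $\frac18$-safe. ∎

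## 5. Construction of the matrix $B(\theta,\vartheta)$

### 5.1. Gates

The function $\int_0^te^{t'}\sin t'\,dt'=\frac12\big(1+e^t(\sin t-\cos t)\big)$ has its first positive zero in $(5\pi/4,3\pi/2)$. Write this zero as $2\pi-\omega$, so that $\pi/2<\omega<3\pi/4$. Let $G$ be the $2\pi$-periodic function with
$$G=0\ \text{ on }[-\omega,0],\qquad G(t)=e^{-t}\int_0^te^{t'}\sin t'\,dt'\ \text{ on }[0,2\pi-\omega].$$
Then $G$ is Lipschitz, $0\le G\le1$, and $G(t)\ge c\operatorname{dist}(t,\{G=0\})^2$. From any starting time, $e^tG(t)$ is the reflection of a primitive of $e^t\sin t$.

For $k=0,1,2,3$, let $G_k(t)=G(t-k\pi/2)$. We say that *gate $k$ is open* when $G_k=0$. The *windows* in which consecutive gates are open overlap, while those of opposite gates are disjoint. Assign to layer $j$ of (4.1) the gate $k(j)=(j-N+3)^+$. Thus the last three layers have gates $1,2,3$, and the others have gate $0$.

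Let $I_0=[-15\pi/16,-13\pi/16]$, an interval on which only gate 3 is open. Fix $t_*\in I_0$ and put $I=[t_*,t_*+2\pi]$. Given $v$, define the *ideal evolution* $\bar y=(\bar y^1,\dots,\bar y^N)$ on $I$ as follows, writing $\bar y^0=\bar y^N$.

- A layer is zero while its gate is closed.
- We have $\bar y^N=v$ until gate 3 first closes.
- On a window that opens inside $I$, the layer $\bar y^j$ is the reflection of $\int W_j\bar y^{j-1}$, started from zero at the opening.

By induction on $j$, on the window that opens inside $I$ we have $\bar y^j(t)=f_j(t)v^j$. The scalar $f_j$ does not depend on $v$, $t_*$, $\theta$ or $\vartheta$. It is nondecreasing, and it is positive after the opening because consecutive windows overlap. After time $\pi$, when gate 2 closes, $f_N$ equals a constant $\Gamma>0$. Therefore
$$\bar y(t_*+2\pi)=(0,\dots,0,\Gamma F(v)). \tag{5.1}$$
Moreover, at each time in $I$, one of the last four layers has its gate open and equals either $v$ or $fF(v)$ with $f\ge c$. To see this, cut $I$ at $-\pi/2,0,\pi/2,\pi$ and use layers $N,N-3,N-2,N-1,N$ in turn.

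**Lemma 5.1.** *Suppose that on $I$, or on an initial part of $I$, each $y^j$ is the coordinatewise reflection of*
$$y^j(t_*)+\int_{t_*}^t\big(W_jy^{j-1}-H_j\mathbf 1\big)\,dt'+n^j(t),\qquad y^0=y^N .$$
*Assume that $|n^j|\le\nu$, that $H_j\ge\Lambda G_{k(j)}$ with $\Lambda>0$, and that $H_j=0$ when gate $k(j)$ is open. Put*
$$v=y^N(t_*),\qquad Y=|y(t_*)|+\nu,\qquad\Delta=Y(Y/\Lambda)^{1/3}+\nu .$$
*Then $|y|\le CY$ and $\int|y-\bar y|\le C\Delta$. Also $|y^j-\bar y^j|\le C\Delta$ whenever gate $k(j)$ is open, and at time $t_*+2\pi$. The constant $C$ depends only on the network (4.1), uniformly in $\theta,\vartheta\in[0,1]$.*

*Proof.* Since $H_j\ge0$, the bound $|y|\le CY$ follows from (3.2) and Gronwall's inequality. Let $\delta=C_1(Y/\Lambda)^{1/3}$, with $C_1$ large. If $\delta>\pi/48$, then $\Delta\ge cY$ and there is nothing more to prove. So assume that $\delta\le\pi/48$.

Suppose that $t\ge t_*+\delta$ is at distance at least $2\delta$ from the windows of layer $j$. On $[t-\delta,t]$ we have $H_j\ge c\Lambda\delta^2=cC_1^3Y/\delta$. For large $C_1$, formula (3.2) then gives $|y^j(t)|\le2\nu$. Consequently $|y^j|\le C(Y\delta+\nu)\le C\Delta$ when a window opens.

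On every window, the Lipschitz property of reflection now gives
$$|y^j(t)-\bar y^j(t)|\le C\Delta+C\int_{t_*}^t|y-\bar y| .$$
The times not covered by these two estimates have measure $O(\delta)$, and there $|y-\bar y|\le CY$. Gronwall's inequality gives $\int|y-\bar y|\le C\Delta$, and the pointwise bounds follow. ∎

### 5.2. The types

The state is $(V,w,z)$, where
$$V=(r,p_1,p_2,g_0,\dots,g_3,y^1,\dots,y^N,s),\qquad w=(w_0,\dots,w_7),$$
and $y^j$ has the dimension of $v^j$. Put $\zeta=(p_1-r)+\mathrm i(p_2-r)$. We write $\Sigma V$ for the sum of the coordinates of $V$, and similarly for other vectors.

For $k=1,2$, let $P_k$ be the cone of nonnegative $V$ such that
$$|p_1-r|,\ |p_2-r|\le kr/4,\qquad c_0r/k\le\Sigma g\le kr,\qquad s+\Sigma y\le k\varepsilon r .$$
Write the seven linear inequalities defining $P_1$ as $h_j(V)\ge0$, for $1\le j\le7$. Let $\mathsf a$ be the sum of the $a$-coordinates of the last four layers, and put $h_0(V)=\mathsf a-s$.

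The matrix $B=B(\theta,\vartheta)$ is given by the following table, **with an additional term $-Kz$ in every row except that of $z$**.

| Role | Coordinate | Component of $Bx$ |
|---|---|---|
| scale | $r$ | $r$ |
| clock | $p_1$ | $p_1-(p_2-r)$ |
| clock | $p_2$ | $p_2+(p_1-r)$ |
| gates | $g_k$ | $\operatorname{Im}(\mathrm i^{-k}\zeta)$ |
| layers | $y^j$ | $b_0y^j+W_jy^{j-1}-g_{k(j)}\mathbf 1$, where $y^0=y^N$ |
| threshold | $s$ | $\sigma s$, where $\sigma=0.78$ |
| guards | $w_j$ | $\kappa w_j-h_j(V)$ |
| killer | $z$ | $\Sigma w-17\,\Sigma V-z$ |

Up to a bounded term, $\zeta$ has drift $(1+\mathrm i)\zeta$. The constants are rational, do not depend on $\theta$ or $\vartheta$, and are chosen in the following order.

1. Choose $b_0$ so that $b:=b_0+(\log\Gamma)/(2\pi)$ lies in $(0.79,0.81)$.
2. Choose $c_0$ with $0<c_0<\frac18\min_t\sum_kG_k(t)$.
3. Choose $\varepsilon\in(0,1)$ small, as specified in the proof of Lemma 6.2.
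4. Choose $\kappa>1$ and then $K$ large, as specified in the proof of Lemma 5.2.

Adding idle coordinates to the first layer produces every dimension from some $d_0$ onward.

In the intended regime the clock has size $e^t$, the layers $e^{bt}$, the threshold $e^{\sigma t}$, and the noise $e^{t/2}$. The guards $w_1,\dots,w_7$ keep $V$ close to $P_1$. The guard $w_0$ requires $\mathsf a$ to keep up with $s$.

### 5.3. The effect of the guards

Let $P_2^\circ$ be the set where all the inequalities defining $P_2$ are strict. Then $P_1\setminus\{0\}\subset P_2^\circ$, and $|V|\le2r$ on $P_2$.

**Lemma 5.2.** *A nonzero state is returning in each of the following cases:*

*(i) $z\ge|V|\vee|w|$;*

*(ii) $|w|>|V|$;*

*(iii) $z=0$ and $V\notin P_2^\circ$.*

*Proof.* Let $C_2$ bound the sums of the absolute coefficients of each $h_j$, and of each row of the table belonging to $V$. It does not depend on $\kappa$ or $K$. All derivatives below are taken along fluid paths and hold almost everywhere.

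(i) Put $\mu=|V|\vee|w|$ and $\varrho=z/\mu$. While $\mu>0$ we have $\dot\mu\le(\kappa+C_2)\mu-Kz$, so
$$\dot\varrho\ge\big[K\varrho^2-(\kappa+C_2+1)\varrho\big]+(\Sigma w-17\Sigma V)/\mu. \tag{5.2}$$
Choose $K$ so that the bracket is at least $-\frac14$ for all $\varrho$, and at least $17d+\varrho^2$ for $\varrho\ge1$. If $\varrho\ge1$ initially, then $\varrho$ blows up within unit time. The path has then reached the $z$-axis, where it stays and decays like $e^{-t}$. Lemma 3.1(ii) applies to the cone $\{z\ge\mu\}$.

(ii) Put $\psi=|V|/|w|$. While $0<\psi<1$,
$$\dot\psi\le(2C_2-\kappa)\psi-(1-\psi)Kz/|w|\le-\psi,$$
provided $\kappa\ge2C_2+1$. If $w$ reaches zero, so does $V$, and we are in case (i). Otherwise $\psi\to0$, so eventually $\Sigma w-17\Sigma V\ge\mu/2$. Then (5.2) gives $\dot\varrho\ge\frac14$, and again we reach case (i). Now use Lemma 3.1(i).

(iii) Suppose that the state is not returning. By (ii) and Lemma 3.1(i), we have $|w|\le|V|$ along the whole path. Hence $z$ stays at zero. Normalize so that $|V(0)|=1$.

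By compactness there is a constant $\eta_0>0$ such that $h_j(V(0))\le-2\eta_0$ for some $j\geq1$. Since $|\dot V|\le C_2|V|$, there is $\delta>0$, independent of $\kappa$ and of the state, such that $h_j(V)\le-\eta_0$ and $|V|\le2$ on $[0,\delta]$. Then
$$w_j(\delta)\ge\eta_0(e^{\kappa\delta}-1)/\kappa>2$$
for large $\kappa$. This is a contradiction. ∎

## 6. Estimates along a growing path

This section concerns a single path of (3.1). Let $C_0\ge1$ and $t_0<t_1\le\infty$. Assume that $z(t_0)\le C_0e^{0.6t_0}$ and that, on $[t_0,t_1)$,
$$V\in P_2,\qquad|w|\le2|V|,\qquad C_0^{-1}e^t\le r\le C_0e^t,\qquad|M|\le C_0e^{0.6t}. \tag{6.1}$$
All statements refer to times in $[t_0,t_1)$, and $t_0$ is assumed large in terms of $C_0$ and the rates. Constants may depend on $C_0$ and the rates, but not on $t_0$ or $t_1$. We note that
$$|w|\le2|V|\quad\Longrightarrow\quad\Sigma w-17\Sigma V-z\le-|V|-z\le-|X|/2. \tag{6.2}$$

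**Lemma 6.1.** *There exist $R\ge1/C_0$, $A\ge0$ and $\phi\in\mathbb R$ such that*
$$z+|r-Re^t|+|\zeta-Ae^{t+\mathrm i(t-\phi)}|\le Ce^{0.6t}.$$
*Moreover, $D(t):=\max_k|g_k-Ae^tG_k(t-\phi)|$ satisfies $D(t)\le2D(t_0)+Ce^{0.6t}$.*

*Proof.* By (6.2), the drift of $z$ is negative, so (3.2) gives the bound on $z$.

The coordinates $r,p_1,p_2$ are positive and so are not reflected. Integration by parts in (3.1) shows that $e^{-t}r$ and $e^{-(1+\mathrm i)t}\zeta$ oscillate by at most $Ce^{-0.4t}$ on $[t,t_1)$. Let $R$ and $Ae^{-\mathrm i\phi}$ be their limits at $t_1$.

Finally, $Ae^tG_k(t-\phi)$ is the reflection of a primitive of $\operatorname{Im}(\mathrm i^{-k}Ae^{t+\mathrm i(t-\phi)})$. The bound on $D$ follows from the Lipschitz property of reflection. ∎

**Lemma 6.2.** *Suppose also that $D(t_0)\le C_0e^{0.6t_0}$ and that $t_0-\phi\in I_0$ modulo $2\pi$. Put*
$$T_n=t_0+2\pi n,\qquad v_n=e^{-bT_n}y^N(T_n).$$
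*Then $|y(t)|\le Ce^{0.82t}$, and*
$$|v_{n+1}-F(v_n)|\le Ce^{-T_n/20}, \tag{6.3}$$
$$\mathsf a(t)\ge ce^{bT_n}\big(F_a(v_n)-Ce^{-T_n/20}\big)\quad\text{for }T_n\le t\le T_{n+1}, \tag{6.4}$$
$$\int_{T_n}^{T_{n+1}}\mathsf a\,dt\le Ce^{bT_n}\big(a_n+e^{-T_n/20}\big). \tag{6.5}$$
*Here $C$ may also depend on an upper bound for $e^{-bt_0}|y(t_0)|$.*

*Proof.* Since $\Sigma g\ge c_0r/2$ and $G\le1$, Lemma 6.1 gives $A\ge c_0R/16$. On $[T_n,T_{n+1}]$, after a shift of time, apply Lemma 5.1 to $e^{-bT_n-b_0(t-T_n)}y(t)$, with
$$H_j=Ae^{t-bT_n-b_0(t-T_n)}G_{k(j)}(t-\phi),\qquad\Lambda=c_1Ae^{(1-b)T_n},\qquad\nu=Ce^{(0.6-b)T_n}.$$
Here $c_1$ depends only on $b_0$. The error terms $n^j$ absorb the martingale, the error in the gates, and the drift $O(1)-Kz$. By (5.1) and the definition of $b$,
$$\big|e^{-bT_{n+1}}y(T_{n+1})-(0,\dots,0,F(v_n))\big|\le C_3\Delta. \tag{6.6}$$

Since $|y|\le2\varepsilon r$ and $t_0$ is large, we have $Y/\Lambda\le C_3\varepsilon$. In both places $C_3$ depends only on the network, $b_0$ and $c_0$.

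Let $\eta=\min(1/Q,1/100)$, and let $\|y\|$ be the larger of $\eta|y|$ and the $u$-coordinate of $y^N$. By (F1) and (6.6), the numbers $Y_n=e^{-bT_n}\|y(T_n)\|$ satisfy
$$Y_{n+1}\le\big(1+\eta+C_3^{4/3}\varepsilon^{1/3}/\eta\big)Y_n+C\nu .$$
We choose $\varepsilon$ so that the factor is at most $1.02$, which is less than $e^{2\pi/200}$. Then $Y_n\le Ce^{T_n/200}$, which gives the bound on $|y|$. It also gives
$$\Delta\le Ce^{T_n/150-0.19T_n/3}+Ce^{-0.19T_n}\le Ce^{-T_n/20}.$$

Now (6.3) follows from (6.6). The bounds (6.4) and (6.5) follow from Lemma 5.1, the description of the ideal evolution, and $F_a(v_n)\le a_n$. ∎

By (6.3), the sequence $(v_n)$ is a $\delta$-orbit with $\delta=Ce^{-t_0/20}$.

## 7. Proofs of Theorems 2.1 and 2.2

Let $X$ be any process with mean matrix $B(\theta,\vartheta)$.

### 7.1. A safe run implies transience

**Proposition 7.1.** *If some run is $\frac12$-safe, then $X$ is transient.*

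*Proof.* Take $v^\circ$ from Lemma 4.2(i). Start $X$ at a large time $t_0$, with $M(t_0)=0$, from a lattice point nearest to the state with
$$r=e^{t_0},\qquad\zeta=\tfrac18e^{t_0-7\pi\mathrm i/8},\qquad g_k=\tfrac18e^{t_0}G_k(-7\pi/8),\qquad y^N=e^{bt_0}v^\circ,$$
and all remaining coordinates zero. Let $t_1$ be the first time at which one of the first three conditions of (6.1) fails, with $C_0=2$.

Before $t_1$ we have $|X|\le Ce^t$. This uses the bound on $z$ from (6.2) and (3.2), which holds as long as $|M|\le e^{0.6t}$. Stop also when the latter inequality first fails. By Doob's inequality, the probability that it fails by time $t_1$ is at most $\sum_{n\geq0}Ce^{-0.2(t_0+n)}<\frac12$. Work on the complementary event.

Lemma 6.1, evaluated at $t_0$, shows that $R$, $A$ and $t_0-\phi$ are within $O(e^{-0.4t_0})$ of $1$, $\frac18$ and $-7\pi/8$, the last modulo $2\pi$. Since $G$ is Lipschitz, $D(t_0)=O(e^{0.6t_0})$. So Lemma 6.2 applies, with constants independent of $t_0$. For large $t_0$, Lemma 4.2(i) and (6.4) give $\mathsf a\ge ce^{bt}$.

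Applying (3.2) to $e^{-\sigma t}s$ gives $s\le Ce^{\sigma t}$. Since $\sigma<b$, it follows that $h_0(V)\ge ce^{bt}$. The choice of $c_0$ and the estimates of Section 6 give $h_j(V)\ge ce^t$ for $j\ge1$.

Hence $w_j$ has negative drift whenever $w_j\le e^{0.7t}$. By (3.2), we have $w_j\le2e^{0.6t}$ up to and including the first time that $w_j>e^{0.7t}$. So there is no such time before $t_1$.

Throughout $[t_0,t_1)$, all the conditions defining $t_1$ therefore hold with a margin of at least $ce^t$. Jumps have size one, so $t_1=\infty$. Thus $X$ escapes with positive probability. ∎

### 7.2. Transience implies a safe run

We first show that there is only one way to escape.

**Lemma 7.2.** *If $X$ is transient, then a.s. the assumptions of Section 6 hold with $t_1=\infty$, for some random $C_0$ and all large $t_0$. Moreover, $\int_n^{n+1}z\,dt=O(1)$ a.s.*

*Proof.* By Lemma 5.2, and since returning points form an open cone, there is $\eta_1>0$ such that all nonzero points of the closed cone
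$$\{|w|\ge2|V|\}\cup\{z\le\eta_1|x|,\ V\notin P_2^\circ\}$$
are returning. By Lemma 3.1(iv), a.s. for all large $t$,
$$|w|<2|V|,\qquad\text{and either }z>\eta_1|X|\text{ or }V\in P_2. \tag{7.1}$$
In particular, $|X|\le C(r+z)$ for large $t$. Implied constants in the rest of this proof are random. Put
$$\Theta(t)=\int_0^t(1+|X|),\qquad Z(t)=\int_0^tz\,(1+|X|).$$

By (3.3), $M=O(\Theta^{0.55})$. By (6.2), the drift of $z$ is eventually at most $-(1+|X|)/3$. So (3.2) gives $z=O(\Theta^{0.55})$ too.

The generator applied to $z^2$ is eventually at most $-\frac23z(1+|X|)+C(1+|X|)$. The martingale part of $z^2$ has predictable variation at most
$$C\int_0^t(1+z)^2(1+|X|)=O\big((Z+\Theta)^{1.55}\big).$$
By (3.3), this martingale is $o(Z+\Theta)$. Since $z^2\ge0$, we conclude that $Z=O(\Theta)$.

As $|X|\to\infty$, it follows that $t+\int_0^tz=o(\Theta)$. Hence $\int_0^tr$ is comparable to $\Theta$. Equation (3.1) now reads
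$$r(t)=\int_0^tr+o(\Theta)+L_r(t).$$
So $r\ge c\Theta$ eventually, $L_r$ is eventually constant, and $r\sim\int_0^tr$. Therefore $r$ and $\Theta$ are both $e^{t+o(t)}$.

In particular, $M$ and $z$ are $O(e^{0.6t})$, and (7.1) gives $V\in P_2$ eventually. Integration by parts gives $r=Re^t+O(e^{0.6t})$, and $R>0$ because $r=e^{t+o(t)}$. Finally, $Z=O(e^t)$ gives the bound on $\int_n^{n+1}z$. ∎

The next lemma is where the noise is needed.

**Lemma 7.3.** *If $X$ is transient, then $e^{-\sigma t}s(t)$ converges a.s., and its limit $s_\infty$ is positive with positive probability.*

*Proof.* The path $e^{-\sigma t}s$ is the reflection of
$$f(t)=s(0)+\int_0^te^{-\sigma t'}\big((O(1)-Kz)\,dt'+dM_s\big).$$
By Lemma 7.2, $f$ converges. So $s_\infty$ exists, and $s_\infty\ge f(\infty)-f(n)$ for every $n$. Suppose that $s_\infty=0$ a.s. Then, by the last assertion of Lemma 7.2,
$$\sup_n\int_n^\infty e^{-\sigma(t-n)}dM_s<\infty\quad\text{a.s.} \tag{7.2}$$

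Let $\tau_n$ be the first $t\ge n$ with $e^{n-t}|X(t)|/(1+r(n))\notin[\frac12,5]$. Eventually $r\le|X|\le4r$, and $r\sim Re^t$. So a.s. $\tau_n=\infty$ for all large $n$. Put
$$\xi_n=(1+r(n))^{-1/2}\int_n^{\tau_n}e^{-\sigma(t-n)}dM_s .$$
This is the terminal value of a martingale with jumps at most 1. Its predictable variation is bounded by a deterministic constant, because $2\sigma>1$. On $\{\tau_n=\infty\}$ it is also bounded below by a positive constant, because all $\beta_{ij}^\pm$ are positive.

Thus $\mathbb E\xi_n=0$ and $\liminf\mathbb E\xi_n^2>0$, while $\sup_n\mathbb E\xi_n^4<\infty$ by Burkholder's inequality. By (7.2), $\xi_n^+\to0$ a.s., so $\mathbb E|\xi_n|=2\mathbb E\xi_n^+\to0$. This contradicts $\mathbb E\xi_n^2\le(\mathbb E|\xi_n|)^{2/3}(\mathbb E\xi_n^4)^{1/3}$. ∎

**Proposition 7.4.** *If $X$ is transient, then some run is $\frac18$-safe.*

*Proof.* Fix a path on which the conclusions of Lemma 7.2 hold and $s_\infty>0$. Lemma 6.1 gives $D(t)=O(e^{0.6t})$. After enlarging $C_0$, we can therefore choose $t_0$ so that Lemma 6.2 applies. It produces an infinite $\delta$-orbit $(v_n)$.

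Since $w_0=O(e^t)$ and $\kappa>1$, we have $e^{-\kappa t}w_0\to0$. Apply (3.1) to $e^{-\kappa t}w_0$ on $[t,\infty)$, and discard the nonnegative initial and reflection terms. For large $t$ this gives
$$\int_t^\infty e^{-\kappa(t'-t)}\mathsf a\,dt'\ge\int_t^\infty e^{-\kappa(t'-t)}s\,dt'-O(e^{0.6t})\ge ce^{\sigma t}. \tag{7.3}$$

By (F1) and (6.3), we have $a_k\le F_a(v_n)+C\rho^n$ for all $k>n$. So, by (6.5), the left side of (7.3) at $t=T_{n+1}$ is at most $Ce^{bT_n}(F_a(v_n)+\rho^n)$. Since $b-\sigma<0.03$,
$$F_a(v_n)+\rho^n\ge ce^{-0.03T_n}.$$
But $\rho^n$ is a constant multiple of $e^{-0.05T_n}$. Hence $F_a(v_n)/\rho^n\to\infty$, and Lemma 4.2(ii) applies. ∎

### 7.3. Conclusion

*Proof of Theorem 2.1.* Apply the construction to the machine of Proposition 4.1, with the value of $\vartheta$ given there. By Propositions 7.1 and 7.4, $X$ is transient exactly when $\theta\notin\mathcal R$. ∎

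*Proof of Theorem 2.2.* Recurrence is $\Pi_2^0$ by (2.1). Let $E_1,E_2,\dots$ be the standard list of computably enumerable sets. The set of $n$ for which $E_n$ is infinite is $\Pi_2^0$-complete [20, Chapter IV].

Let $O_{n,k}=\mathbb R$ if $E_n$ has an element greater than $k$, and $O_{n,k}=\mathbb R\setminus\{1/n\}$ otherwise. These sets define an effective $G_\delta$ set, which contains $1/n$ exactly when $E_n$ is infinite. Let $\vartheta$ be the rational number given by Theorem 2.1.

From $n$, compute $B=B(1/n,\vartheta)$ and put $\beta^\pm_{ij}=1+(\pm B_{ij})^+$. Equalize the column sums as in Section 2.1. Then clear denominators, which only changes the time scale. The resulting urn is recurrent exactly when $E_n$ is infinite. ∎

**Remark.** For every $\theta$, the clock with $y$, $s$, $w$ and $z$ all zero is a fluid path growing like $e^t$. In the recurrent cases the process cannot follow it, because noise seeds the threshold $s$.

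## 8. Proof of Theorem 2.3 via Lyapunov functions

Let $d=2$, and let $\mathcal L$ be the generator of $X$. The symbols of Sections 4–7 are now free for reuse.

### 8.1. Rays with nonzero exponent

Call a ray *attracting* if it is $\mathbf e_i$ with $B_{ji}<0$, or if it is an eigenvector whose eigenvalue $\lambda$ exceeds the other eigenvalue $\lambda'$. In a thin cone around an attracting ray $v$, the vector $e^{-\lambda t}\varphi_t(x)/|x|$ converges uniformly to a multiple of $v$, and the multiple is bounded away from $0$ and $\infty$. By Lemma 3.1(ii), $v$ is returning if $\lambda<0$, and $X$ is transient if $\lambda>0$.

**Lemma 8.1.** *If a ray $v$ is an eigenvector with $\lambda<\lambda'$, then some attracting ray has exponent greater than $\lambda$. Condition (a) implies transience.*

*Proof.* The first claim is clear if the quadrant contains an eigenvector for $\lambda'$. Otherwise that eigenvector can be written $v'=(1,-k)$ with $k>0$, and by symmetry we may assume that $v_2>0$. Then $\mathbf e_1=pv+qv'$ with $q>0$, so
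$$B\mathbf e_1=\lambda\mathbf e_1+q(\lambda'-\lambda)v'.$$
Thus $B_{11}>\lambda$ and $B_{21}<0$, as required.

For the second claim, only the case $\lambda=\lambda'>0$ remains. Then $B=\lambda I+vu^{\mathsf T}$ with $u\cdot v=0$. If $u\ne0$ has no positive entry, then $v$ lies on one axis, and the other axis is attracting with exponent $\lambda$.

Otherwise choose a strictly positive lattice point $x$, with $u\cdot x>0$ if $u\neq0$, and start from $nx$. Until the boundary is hit, $Y=e^{-\lambda t}X$ satisfies
$$Y=nx+v\int_0^tu\cdot Y+N,\qquad N=\int_0^te^{-\lambda t'}(\alpha\,dt'+dM).$$
Fix a small $\epsilon>0$. While $|N|\le\epsilon n$, we have $0\le u\cdot Y\le Cn$. Hence $Y\ge nx/2$ and $|Y|\le Cn(1+t)$, and the martingale part of $N$ has predictable variation at most $Cn$. By Doob's inequality, $|N|\le\epsilon n$ for all time with probability $1-O(1/n)$. ∎

### 8.2. Critical rays of Lamperti type

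Let $v$ be a ray with exponent zero. Up to exchanging the coordinates, we first treat three cases:

- **(I)** $v$ is strictly positive and $\operatorname{tr}B<0$.
- **(II)** $v=\mathbf e_1$ and $B_{21}<0$.
- **(III)** $v=\mathbf e_1$ and $B_{21}=0$, with either $B_{22}<0$ or $B_{22}=0<B_{12}$.

**Lemma 8.2.** *In these cases, $X$ is transient if the inequality in (b) or (c) corresponding to $v$ holds. Otherwise $v$ is returning.*

*Proof.* Write $x=r_0v+hv'$. In case (I), $v'$ is the other eigenvector, so $r_0=u\cdot x$. In the other cases, take $v'=\mathbf e_2$ and $u=\mathbf e_1$. Put
$$\varrho=|h|/r_0,\qquad\sigma=\sum_iu_i^2(Sv)_i,\qquad U=\{\varrho\le\eta,\ r_0\ge R\},$$
with $\eta$ small and then $R$ large.

*The angular part.* Let $(k,E)=(3,\varrho^2)$ in case (II), and $(k,E)=(6,\varrho^7)$ otherwise. Along $\dot x=Bx$ in $U$, we have $\dot\varrho\le-c$ in case (II), and $\dot\varrho\le-c\varrho^2$ otherwise. Taylor's formula and Young's inequality give
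$$\mathcal L\varrho^k\le-cE+C(\varrho+1/r_0)^{k-2}/r_0\le-c'E+C'r_0^{-2}. \tag{8.1}$$
This includes the suppressed jump at $x_2=0$, which contributes $O(r_0^{1-k})$.

*The radial part.* If $v=\mathbf e_1$, let $\psi=x_2(x_2+1)/x_1$. A direct calculation, valid also at $x_2=0$, gives
$$\mathcal L(x_1+H\psi)=\alpha_1+B_{12}x_2+2H(\beta^+_{21}+B_{21}x_2)+O\big(|H|(1+x_2^2)/x_1\big). \tag{8.2}$$
We define a function $r$ and a number $m$ as follows.

- In case (I), and in case (III) with $B_{12}=0$, take $r=r_0$. Then $\mathcal Lr=m:=u\cdot\alpha$.
- In case (II), take $r=x_1+H\psi$ with $H=B_{12}/(2|B_{21}|)$. Then $\mathcal Lr=m+O(r_0E+1/r_0)$, where $m=\alpha_1+B_{12}\beta^+_{21}/|B_{21}|$.
- In case (III) with $B_{12}\ne0$, take $r=x_1+H\psi$, where $H$ has the sign of $B_{12}$ and $|H|$ is large. For small $\eta$ and large $R$, the error in (8.2) is at most $1+|B_{12}|x_2$. So we can arrange that $\mathcal Lr\ge m:=\sigma$ if $B_{12}>0$, and $\mathcal Lr\le m:=-1$ if $B_{12}<0$.

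In every case, the inequality in (b) or (c) is equivalent to $2m>\sigma$. On $U$ we have $r_0/2\le r\le2r_0$. The jumps of $r$ are bounded, and the sum of their squares weighted by their rates is $\sigma r+O(r\varrho+1)$.

*Combining the two.* Suppose that $|g^{(j)}(y)|\le\epsilon y^{-j}$ for $j=1,2,3$ and $y\ge R/4$, with $\epsilon$ small. Suppose also that $g$ is decreasing if $2m>\sigma$, and increasing otherwise. Then
$$\mathcal Lg(r)\le mg'(r)+\tfrac12\sigma rg''(r)+C\epsilon(E+\varrho/r+r^{-2}).$$
Since $\varrho/r\le E+r^{-7/6}$, adding (8.1) gives
$$\mathcal L\big(g(r)+\varrho^k\big)\le mg'(r)+\tfrac12\sigma rg''(r)+Cr^{-7/6}\quad\text{on }U. \tag{8.3}$$

If $2m>\sigma$, take $g(y)=y^{-\nu}$ with $0<\nu<\min(\frac16,2m/\sigma-1)$. The right side of (8.3) is negative for large $R$. The function $g(r)+\varrho^k$ is positive, is bounded away from zero where $X$ leaves $U$, and tends to zero along $v$. So $X$ can stay in $U$ forever, and it is transient.

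If $2m\le\sigma$, take $g(y)=\delta\log y-y^{-1/8}$ with small $\delta\ge0$. The right side of (8.3) is at most $-\sigma r^{-9/8}/128+Cr^{-7/6}<0$. With $\delta>0$, the function tends to infinity in $U$, so $X$ leaves $U$ a.s. With $\delta=0$, optional stopping bounds the probability of leaving into $\{\varrho>\eta\}$ by $\eta^{-k}(\varrho(X(0))^k+CR^{-1/8})$. This is below $\frac12$ if $\varrho(X(0))\le\eta/2$ and $R$ is large. Every other exit is into a fixed finite set, so $v$ is returning. ∎

### 8.3. Nilpotent matrices

**Lemma 8.3.** *Suppose that $B\ne0$ is nilpotent and that (c) fails. Then every ray $v$ with $Bv=0$ is returning.*

*Proof.* Suppose first that $v=\mathbf e_1$; the case $v=\mathbf e_2$ is symmetric. Then $B_{12}$ is the only nonzero entry, and $B_{12}<0$ because (c) fails. As above, (8.2) gives a positive function $r$ with $\mathcal Lr\le-1$ on $U$, so $X$ leaves $U$ a.s. Every point with $x_2>0$ flows to the ray $\mathbf e_2$, which is returning by case (II) of Lemma 8.2. Hence $v$ is returning.

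Now let $v$ be strictly positive. Write $B=vu^{\mathsf T}$ with $u\cdot v=0$, and assume by symmetry that $u_1>0>u_2$. Put
$$h=u\cdot x,\qquad r=x_1/v_1,\qquad U=\{h\ge-r,\ r\ge R\}.$$
On $U$, the norm $|x|$ is comparable to $r$, and $\mathcal Lr=h+O(1)$. Also $\mathcal Lh\le u\cdot\alpha$, with equality when $x_2>0$.

Points with $h<0$ flow to $\mathbf e_2$, which is attracting with exponent $v_2u_2<0$. So they are returning. It therefore suffices to bound from below the probability of leaving $U$. Fix a large $H$. We take $R$ large at the end and consider three regions of $U$.

*Region 1: $h\ge r^{2/3}$.* Here $\mathcal Lr^{1/3}\ge\frac14$, so $\mathcal L(h-Hr^{1/3})\le-1$. This function is bounded below, so $X$ leaves the region a.s.

*Region 2: $|h|\le2Hr^{2/3}$.* Let $\ell^3$ be the initial value of $r$. Stop when $|h|\ge4H\ell^2$, when $|r-\ell^3|\ge\ell^3/2$, or at time $\ell/(16H)$. Up to this time, the drift moves $r$ by at most $\ell^3/4+O(\ell)$, and its martingale part has variance $O(\ell^4)$. So the second alternative has probability $O(\ell^{-2})$.

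Before stopping, $h$ has bounded drift and variance rate at least $c\ell^3$. Hence
$$\exp\big(-\nu h/\ell^2-c'\nu^2t/\ell\big)$$
is a submartingale for $\ell$ large in terms of $\nu$, with $c'>0$ independent of $\nu$. It starts at no less than $e^{-2\nu H}$ and never exceeds $e^{5\nu H}$. For large $\nu$, it is at most $e^{-4\nu H}$ if we stop with $h\ge4H\ell^2$ or by running out of time. So, with probability bounded below, we stop with $h\le-4H\ell^2\le-2Hr^{2/3}$.

*Region 3: $h\le-Hr^{2/3}$.* Here $\mathcal Lr\le-1$, so $X$ leaves the region a.s. Moreover, for large $H$,
$$\mathcal L\big(r|h|^{-3/2}\big)=-|h|^{-1/2}\Big(1+O\big(|h|^{-1}+rh^{-2}+r^2|h|^{-3}\big)\Big)<0 .$$
Starting with $h\le-2Hr^{2/3}$, the probability of leaving into $\{h>-Hr^{2/3}\}$ is therefore at most $2^{-3/2}$. Every other exit leaves $U$.

The strong Markov property combines the three estimates. ∎

*Proof of Theorem 2.3(i).* Condition (a) implies transience by Lemma 8.1. Under (b) or (c), either Lemma 8.2 gives transience, or the ray is a null vector with $\operatorname{tr}B>0$. In the latter case (a) holds, by Lemma 8.1.

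Suppose that (a), (b) and (c) all fail. By Lemma 8.1, a ray can be a null vector only if $\operatorname{tr}B\le0$. So Lemmas 8.2 and 8.3 show that every ray with exponent zero is returning.

The direction of a fluid path solves an autonomous one-dimensional equation, stopped at an axis where the drift points outward. It therefore converges to the direction of a ray. If that ray has a negative exponent, the identity $\varphi\cdot\dot\varphi=\varphi\cdot B\varphi$ shows that the path tends to zero. If its exponent is zero, the path reaches returning points. Parts (i) and (iii) of Lemma 3.1 give recurrence. ∎

### 8.4. The zero matrix

*Proof of Theorem 2.3(ii).* Put $n=x_1+x_2$ and $t=x_1/n$, and let
$$\mathcal A=\sum_i\Big(\alpha_i\partial_i+\tfrac12(Sx)_i\partial_i^2\Big),\qquad\Phi(x)=\log n+\int_0^tp .$$
Differentiation gives
$$n\partial_1\Phi=1+(1-t)p,\qquad n\partial_2\Phi=1-tp,\qquad2n\mathcal A\Phi=A_2p'+A_1p+A_0 .$$
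Choose $p$ and a constant $k$ so that the last expression equals $2k$, with $p(0)=-1$ and $p(1)=1$. Using the integrating factor $\Psi$, this is possible precisely when
$$2k\int_0^1\Psi/A_2=1+\Psi(1)+\int_0^1\Psi A_0/A_2 .$$
Then $\Phi$ extends smoothly across the axes, away from the origin, and $\partial_i\Phi=0$ on $\{x_i=0\}$.

Let $\tilde\Phi(x)=\Phi(x_1+\frac12,x_2+\frac12)$. A suppressed jump would take a shifted coordinate from $\frac12$ to $-\frac12$, so it contributes only third derivatives to Taylor's formula. Hence, on the axes as well as inside, for fixed $\nu>0$,
$$\mathcal L\tilde\Phi=\frac kn+O(n^{-2}),\qquad\mathcal Le^{-\nu\tilde\Phi}=-\frac{\nu e^{-\nu\tilde\Phi}}n\big(k-\nu\gamma+O(1/n)\big).$$
Here $\gamma=\frac n2\sum_i(Sx)_i(\partial_i\Phi)^2$. It lies between two positive constants, because $x\cdot\nabla\Phi=1$.

If $k>0$ and $\nu$ is small, then $e^{-\nu\tilde\Phi}$ is positive, tends to zero, and is superharmonic outside a finite set. This implies transience. If $k\le0$, then $\tilde\Phi-e^{-\tilde\Phi/2}$ tends to infinity, and its image under $\mathcal L$ is at most $-cn^{-3/2}+O(n^{-2})$. It is therefore superharmonic outside a finite set, which implies recurrence. For these two standard criteria see [15, Chapter 2]. ∎
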